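\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{emf}[thm]{}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\p{\partial}
\def\ve{\varepsilon}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}

\begin{document}

\title[A Short Proof of Tchernov's Isomorphism Theorem]
{A Short Proof of the Isomorphism between Finite Order Invariants of
Legendrian, Transverse, and Framed Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Tchernov proved that in many contact $3$-manifolds Legendrian, transverse,
and framed knots have the same invariants of order $\leq n$, with values in any
Abelian group. We give a short proof. Double stabilization acts invertibly on
the invariants of order $\leq n$, and its inverse extends a Legendrian invariant
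to all framed knots by one formula. The facts about Legendrian knots that this
requires, including the Fuchs--Tabachnikov stabilization theorem, are derived
from one explicit family of arcs. The transverse case is a corollary of the
Legendrian one. Neither the $h$-principle nor convex surfaces are used.
\end{abstract}
\maketitle

Throughout, $\cA$ is an arbitrary Abelian group, and $M$ is a connected
$3$-manifold, possibly noncompact, with a cooriented contact structure $C$.

\section{Introduction}

A Legendrian knot carries a framing, and so does a transverse knot when $C$ is
parallelized. Finite order invariants of framed knots therefore restrict to
finite order invariants of Legendrian and of transverse knots. D.~Fuchs and
S.~Tabachnikov~\cite{FT} showed that over $\mathbb C$ the three theories agree
in the standard $\R^3$, and J.~W.~Hill~\cite{Hill} treated Legendrian knots in
$ST^*\R^2$. Both works use the Kontsevich integral.

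Tchernov~\cite{T1} proved that restriction is an isomorphism for any $\cA$ and
any $M$, under two conditions on the component of framed curves in question.
Condition~I says that adding a nonzero even number of twists always changes the
framed isotopy class. Condition~II, needed only for Legendrian knots, says that
the component contains infinitely many components of Legendrian curves.
In~\cite{T2} he removed condition~I. We prove the theorem in this stronger form
(Theorems~\ref{legendrian} and~\ref{transverse}). The examples in~\cite{T1}
where the isomorphism fails are not discussed here.

The known proof, which is also the model for~\cite{T3} and~\cite{CL}, has two
parts. The first shows that a Legendrian invariant depends only on the framed
isotopy class. It rests on the theorem that isotopic Legendrian knots have a
common stabilization, together with a count of the stabilizations extracted from
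the proof of that theorem. The theorem is proved in~\cite[Theorem~4.4]{FT} for
$\R^3$, and by F.~Ding and H.~Geiges~\cite{DG} for all $M$ using convex
surfaces; see~\cite{CP} for a parametric version. The second part extends the
invariant to all framed knots by a recursion. It uses the theorem of Chow and
Rashevskii and Gromov's $h$-principle, and it splits into cases according to the
number of framings of a knot and to which of them are Legendrian. A further
induction gives the order of the extension. For transverse knots both parts have
to be repeated.

We simplify this in three ways.
\begin{description}
\item[1] We let double stabilization act on the group of invariants, where it is
invertible. The extension is then given by formula~\eqref{extension}, and its
order is immediate. There is no recursion and there are no cases.
\item[2] One family of arcs, formula~\eqref{arcs}, gives both Legendrian
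approximation and the stabilization theorem with the required count. These two
imply the only consequence of the $h$-principle that is needed.
\item[3] The transverse theorem follows from the uniqueness of the extension in
the Legendrian one. No stabilization theorem for transverse knots is needed.
\end{description}

Several ingredients are borrowed. The finite difference identity behind the
invertibility goes back to~\cite{FT}, and~\eqref{extension} solves the recursion
of~\cite{T1}. Approximation by zigzags is classical,
see~\cite[Section~3.3]{Geiges}; our arrangement of the zigzags keeps their
number constant in a family. The tube of Proposition~\ref{tube} is essentially
the one in~\cite{DG}. Pseudo-Legendrian knots and the bookkeeping of their kinks
come from~\cite{BP} and~\cite{T3}.

\section{Definitions and known results}

\subsection{Definitions}
Write $C=\ker\alpha$, orient $C$ by $d\alpha$ and $M$ by
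$\alpha\wedge d\alpha$, and let $R$ be the Reeb field of $\alpha$. In a
{\em Darboux chart\/} we have $\alpha=dz-y\,dx$ and $R=\p_z$. The projection of
a Legendrian arc to the $(x,z)$-plane is its {\em front}.

By {\em curves\/} we mean immersed oriented circles. A curve $K$ is
{\em Legendrian\/} if $\alpha(K')=0$ everywhere, {\em transverse\/} if
$\alpha(K')\neq0$ everywhere, and {\em positive\/} if $\alpha(K')>0$. It is
{\em pseudo-Legendrian\/} if it is nowhere tangent to $R$. A {\em framing\/} is
a vector field along the curve and nowhere tangent to it. Pseudo-Legendrian
curves, and in particular Legendrian ones, are framed by $R$. If $C$ is
{\em parallelized\/} by vector fields $e_1,e_2$, then transverse curves are
framed by $e_1$, and the {\em Maslov number\/} of a Legendrian curve counts the
turns of its velocity relative to $e_1$. We write $K^{(i)}$ for the framed curve
$K$ with $i\in\Z$ twists added to its framing.

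A {\em singular knot\/} is a curve that is embedded except for finitely many
double points (possibly none), each with two independent tangent vectors. A
double point has a positive and a negative resolution, in each of the framed,
Legendrian, and transverse categories. We extend an $\cA$-valued isotopy
invariant of knots to singular knots by summing over all resolutions, with a
factor $-1$ for each negatively resolved point. The invariant has {\em order\/}
$\leq n$ if it vanishes on all singular knots with $n+1$ double points.

Besides general position and the parallelizability of oriented $3$-manifolds,
the proofs of the theorems use only the elementary properties of the following
three operations.

\subsection{Stabilizations}\label{stabilizations}
(See~\cite{FT}, \cite{Etnyre}.) The {\em stabilization\/} $S_+$ (resp.\ $S_-$)
inserts into the front a small zigzag with two descending (resp.\ ascending)
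cusps. In the $(x,y)$-projection this is a small counterclockwise (resp.\
clockwise) kink with a negative crossing. Thus $S_\pm K$ is framed isotopic to
$K^{(-1)}$, and its velocity makes $\pm1$ extra turn in $C$. A small zigzag can
be slid along the curve and carried through a Legendrian isotopy or homotopy.
So $S_+$ and $S_-$ are commuting operations, both on Legendrian isotopy classes
and on components of the space of Legendrian curves. We put $s=S_+S_-$.

\subsection{Kinks}\label{kinks}
(See~\cite{T3}.) In the $(x,y)$-projection of a pseudo-Legendrian arc one can
insert a small kink with either direction and either crossing sign. Small kinks
can also be slid and carried along, so we get four commuting operations on
pseudo-Legendrian isotopy classes. The two with negative crossing extend $S_\pm$
and are denoted by the same letters. The other two are their inverses, since two
kinks with opposite directions and opposite signs cancel by the second and third
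Reidemeister moves (the Whitney trick).

\subsection{Push-offs}\label{pushoffs}
(See~\cite{EFM}, \cite{EH}, \cite{Etnyre}; sign conventions vary.) A Legendrian
knot $K$ is the axis $y=z=0$ of a tube in which $\alpha$ is a positive multiple
of $dz-y\,dx$. Its {\em push-off\/} $P(K)$ is the positive transverse knot
$y=-\delta$, $z=0$, for small $\delta>0$. This operation is well defined on
isotopy classes. Up to transverse isotopy, every positive transverse knot is a
push-off, and $P(S_-K)=P(K)$.

\section{The isomorphism for Legendrian and framed knots}

Fix a component $\cL$ of the space of Legendrian curves and the component
$\cF\supset\cL$ of the space of framed curves. Denote by $V_n^\cL$ and $W_n^\cF$
the groups of $\cA$-valued invariants of order $\leq n$ of the knots in these
components, and by $\phi:W_n^\cF\to V_n^\cL$ the restriction. Let
$U_n^\cL\subset V_n^\cL$ consist of the invariants that take equal values on
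framed isotopic knots.

\begin{thm}\label{image}
The restriction $\phi$ maps $W_n^\cF$ isomorphically onto $U_n^\cL$.
\end{thm}

Hence $\phi$ is an isomorphism exactly when no element of $V_n^\cL$ separates
framed isotopic knots, which is the criterion of~\cite{T1}. The proof is in
Subsection~\ref{proofimage}.

\begin{thm}\label{legendrian}
Suppose that $\cF$ satisfies condition~{\rm II}, that is, it contains infinitely
many components of the space of Legendrian curves. Then
$\phi:W_n^\cF\to V_n^\cL$ is an isomorphism for every $n$.
\end{thm}

The proof is in Subsection~\ref{prooflegendrian}. To apply the theorem one uses
the following test from~\cite{T1}, proved in Subsection~\ref{proofeuler}.

\begin{prop}\label{euler}
Suppose that the Euler class $e(C)$ vanishes on every map
$\mu:S^1\times S^1\to M$ whose restriction to the first circle is homotopic to
the curves of $\cF$. Then $\cF$ satisfies condition~{\rm II}.
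\end{prop}

\begin{emf}{\em Corollaries.\/}
In the following two situations $\phi$ is an isomorphism for all $\cL$.
\begin{description}
\item[a] The class $e(C)$ is torsion. This holds if $C$ is parallelizable. It
also holds for $ST^*F$ with its standard contact structure, for every surface
$F$: there $C$ contains the line field tangent to the fibers, so $2e(C)=0$.
\item[b] $\pi_2(M)=0$, and $\pi_1(M)$ has no torsion and no subgroup $\Z^2$. In
this case any map of a torus kills a primitive element of $\Z^2$, so its
homology class is spherical and hence zero. By the theorems of Cartan--Hadamard
and Preissman this covers closed manifolds of negative sectional curvature.
\end{description}
The verification of condition~I for circle bundles, which is the longest
argument in~\cite{T1}, is not needed for any of the isomorphisms.
\end{emf}

\section{Transverse knots}

Let $C$ be parallelized. Fix a component $\cT$ of the space of transverse curves
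and the component $\cF\supset\cT$ of the space of framed curves. Denote by
$V_n^\cT$ the group of $\cA$-valued invariants of order $\leq n$ of the knots in
$\cT$.

\begin{thm}\label{transverse}
The restriction $W_n^\cF\to V_n^\cT$ is an isomorphism for every $n$.
\end{thm}

The proof is in Subsection~\ref{prooftransverse}.

\section{Proofs}

\subsection{Double stabilization is invertible}

\begin{prop}\label{invertible}
We have $s\cL=\cL$. The formula $(\sigma v)(K)=v(sK)$ defines an endomorphism of
$V_n^\cL$ with $(1-\sigma)^{n+1}=0$. Hence $\sigma$ is invertible, and
\begin{equation}\label{inverse}
\sigma^{-1}=1+(1-\sigma)+\dots+(1-\sigma)^n .
\end{equation}
\end{prop}

\begin{proof}
A Legendrian arc is recovered from its $(x,y)$-projection by $z=\int y\,dx$. So
a crossing of the projection is a double point of the arc exactly when it cuts
off a loop of signed area zero. A deformation of the projection in a small disk
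lifts to a deformation of the arc with fixed ends, once the total area is
corrected by a bump further along.

Pull a small finger out of the projection, and push its two sides slightly
through each other. This creates an end loop of area $A$ and a bigon of area
$B<A$, traversed in opposite senses. Up to sign, the two new crossings cut off
the areas $A$ and $A-B$, so thus far we have a Legendrian isotopy. Now shrink
the end loop. A double point occurs only when $A=B$, and there one crossing
changes its sign. In the end we see a kink carrying a much smaller kink of the
opposite direction. Thus $K$ and $sK$ are the two resolutions of a Legendrian
knot with one double point, which differs from $K$ only on a short arc. In
particular $s\cL=\cL$.

Stabilizing a singular knot away from its double points stabilizes all its
resolutions, so $\sigma$ preserves $V_n^\cL$. Finally, insert $n+1$ copies of
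the singular arc into a knot $K$. The value of $v\in V_n^\cL$ on the result is
\[
0=\pm\sum_{i=0}^{n+1}(-1)^i\binom{n+1}{i}v(s^iK)
 =\pm\bigl((1-\sigma)^{n+1}v\bigr)(K).\qedhere
\]
\end{proof}

Twisting permutes the components of the space of framed curves, and $sK$ is
framed isotopic to $K^{(-2)}$. So $s\cL=\cL$ also shows that adding an even
number of twists preserves $\cF$.

\subsection{A family of Legendrian arcs}

\begin{prop}\label{tube}
Let $K_u$, $u\in[0,1]$, be a smooth family of pseudo-Legendrian knots
parametrized by $x\in\R/\Z$, or of embedded pseudo-Legendrian arcs parametrized
by $x\in[0,1]$. For some $\ve>0$ there are tubes around the $K_u$ with
coordinates $(x,y,z)$, $|y|,|z|<\ve$, depending smoothly on $u$, in which $K_u$
is the axis $y=z=0$ and $\alpha$ is a positive multiple of
\begin{equation}\label{form}
dz-\bigl(y+a_u(x)\bigr)\,dx .
\end{equation}
The function $a_u$ vanishes exactly where $K_u$ is tangent to $C$.
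\end{prop}

\begin{proof}
Project $K_u'$ to $C$ along $R$, turn it by a right angle in some metric on $C$,
and extend the result to a section $\nu_u$ of $C$ near $K_u$. The vectors
$K_u',\nu_u,R$ are independent. Define coordinates by flowing from $K_u(x)$
along $R$ for time $z$ and then along $\nu_u$ for time $y$. We have
$\alpha(\p_y)=0$ everywhere and $\alpha(\p_z)=1$ on the axis. So near the axis
$\alpha$ is a positive multiple of $dz-p\,dx$ for some function $p$. The contact
condition says $\p p/\p y\neq0$. Put $a_u(x)=p(x,0,0)$ and replace the
coordinate $y$ by $p-a_u(x)$. By compactness one $\ve$ serves for all $u$.
\end{proof}

Put $Q=[0,1]\times(-\ve,\ve)^2$. An {\em arc in\/} $Q$ will mean an embedded arc
from $(0,0,0)$ to $(1,0,0)$ with interior in $0<x<1$, such that at both
endpoints $x'>0$ and $y$ vanishes to infinite order.

\begin{prop}\label{family}
Let $a_u(x)$ be a smooth function of $(u,x)\in[0,1]^2$. There are a smooth
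family $\gamma_u$ of arcs in $Q$ and an integer $N$ such that:
\begin{description}
\item[a] $\gamma_u$ is Legendrian for the form~\eqref{form};
\item[b] whenever $a_u\equiv0$, the arc $\gamma_u$ is isotopic to
$s^N(\text{axis})$ through Legendrian arcs in $Q$.
\end{description}
\end{prop}

\begin{proof}
We first build an arc that climbs to height $1$ with small slope, by
switchbacks. Call a function $X:[0,1]\to[0,1]$ a {\em profile\/} if $X(t)=t$
near the endpoints, $0<X<1$ in the interior, and $X$ has exactly $2k$ critical
points, all nondegenerate. With $\beta(t)=\exp\bigl(-1/(t-t^2)\bigr)$ put
\[
Y=\lambda\beta X',\qquad Z(t)=\lambda\int_0^t\beta\,(X')^2 ,
\]
where $\lambda>0$ is determined by $Z(1)=1$. We call $(X,Y,Z)$ a {\em ramp}. It
satisfies $dZ=Y\,dX$. It is immersed because $Y'\neq0$ where $X'=0$, and it is
embedded because $Z$ is strictly increasing.

Choose an integer $m$ so that $\ell=1/(2m)$ satisfies $\ell|a_u(x)|<\ve/4$ for
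all $u,x$. Take $X(t)=\frac12+\frac16\sin 6\pi kt$ on $[\frac13,\frac23]$, and
extend it to a profile with $0<X'=O(k)$ on the rest of $[0,1]$. Then
$\lambda=O(k^{-2})$ and $Y=O(k^{-1})$. Fix $k$ so large that $|Y|<\ell$.

Now we use rescaled ramps to go alternately up and down. For $0\leq j\leq2m$ put
$x_j=j\ell$, and put $h_j=0$ for even $j$ and $h_j=\ve/2$ for odd $j$. The
numbers
\[
b_j(u)=h_j-h_{j-1}-\int_{x_{j-1}}^{x_j}a_u ,\qquad 1\leq j\leq 2m,
\]
alternate in sign and satisfy $0<|b_j(u)|<\ve$ for all $u$. Let $\gamma_u$
consist of the $2m$ pieces
\begin{equation}\label{arcs}
x=x_{j-1}+\ell X,\qquad y=\frac{b_j(u)}{\ell}\,Y,\qquad
z=h_{j-1}+b_j(u)Z+\int_{x_{j-1}}^{x}a_u .
\end{equation}
On each piece $dz=(y+a_u)\,dx$, $|y|<\ve$, and $|z|<\ve/2+\ve/4+\ve/4$. The
$j$-th piece runs from $(x_{j-1},0,h_{j-1})$ to $(x_j,0,h_j)$, and its interior
lies over $(x_{j-1},x_j)$. It is embedded because $b_j(u)\neq0$. The pieces join
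smoothly, since at the junctions $x$ is linear in the parameter, $y$ vanishes to
infinite order, and $dz=(y+a_u)\,dx$. This proves~{\bf a}.

Let $a_u\equiv0$. Deform $X$ linearly to a profile with the same critical points
whose $k$ intervals of decrease have tiny disjoint images. All the intermediate
functions are profiles, so~\eqref{arcs} gives a Legendrian isotopy of $\gamma_u$
in $[0,1]\times\R^2$. The final front is the graph of a function with $mk$ small
ascending and $mk$ small descending zigzags inserted. A graph is isotopic to the
axis, so we reach $s^N(\text{axis})$ with $N=mk$. To stay inside $Q$, first
compress $\gamma_u$ by the contactomorphisms $(x,y,z)\mapsto(x,cy,cz)$, with $c$
decreasing from $1$ to a small positive value, and then follow the compressed
isotopy. This proves~{\bf b}.
\end{proof}

\subsection{Common stabilizations and Legendrian representatives}

\begin{prop}\label{stable}
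Let $K_0$ and $K_1$ be Legendrian knots that are isotopic as unframed knots.
Then $S_+^iS_-^jK_0$ is Legendrian isotopic to $S_+^kS_-^lK_1$ for some
$i,j,k,l\geq0$. If $K_0$ and $K_1$ are framed isotopic, one can take $i+j=k+l$.
\end{prop}

\begin{proof}
A generic isotopy from $K_0$ to $K_1$ is pseudo-Legendrian except at finitely
many moments. At each of them the projection of a short arc along $R$ undergoes
a first Reidemeister move, which applies one of the operations $S_+^{\pm1}$,
$S_-^{\pm1}$ of~\ref{kinks}. So $K_1$ is pseudo-Legendrian isotopic to
$S_+^pS_-^qK_0$, where $p,q\in\Z$ count these moves with signs. Each move changes
the framing $R$ by one twist. In total, the framing $R$ of $K_1$ differs by
$-(p+q)$ twists from the framing carried over from $K_0$ by the isotopy. For a
framed isotopy we thus have $p+q=0$.

Choose $i,j,k,l\geq0$ with $i-k=p$ and $j-l=q$. The Legendrian knots
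$S_+^iS_-^jK_0$ and $S_+^kS_-^lK_1$ are joined by a pseudo-Legendrian isotopy.
Apply Propositions~\ref{tube} and~\ref{family} to it. The arcs $\gamma_u$ close
up smoothly to a Legendrian isotopy in $M$. Since $a_0\equiv a_1\equiv0$, it
joins $s^NS_+^iS_-^jK_0$ to $s^NS_+^kS_-^lK_1$. It remains to add $N$ to each of
$i,j,k,l$.
\end{proof}

By Proposition~\ref{invertible}, $S_+$ and $S_-$ are mutually inverse on the set
of components of the space of Legendrian curves. So $S_+^k\cL$ makes sense for
all $k\in\Z$.

\begin{prop}\label{realize}
\begin{description}
\item[a] Every unframed singular knot is isotopic to a Legendrian one.
\item[b] Every Legendrian curve that is homotopic as a loop to the curves of
$\cL$ lies in $S_+^k\cL$ for some $k\in\Z$.
\item[c] For every framed singular knot $K\in\cF$ there are $N\in\Z$ and a
Legendrian singular knot $\Lambda\in\cL$ that is framed isotopic to $K^{(-2N)}$.
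\end{description}
\end{prop}

\begin{proof}
{\bf a.} Isotope the knot so that near each double point its branches are the
$x$- and $y$-axes of a Darboux chart; these are Legendrian. By general position
make the rest pseudo-Legendrian. Removing smaller neighborhoods of the double
points leaves disjoint arcs, or the whole knot if there are no double points.
Surround them by thin disjoint tubes as in Proposition~\ref{tube}. In a tube
with the form $dz-(y+a)\,dx$ apply Proposition~\ref{family} to $a_u=ua$. The
$\gamma_u$ close up smoothly in the case of a knot. In the case of an arc they
join the rest of the knot smoothly, because $a$ vanishes near the ends. The axis
is smoothly isotopic to its stabilization $\gamma_0$, and hence to $\gamma_1$,
which is Legendrian for $C$.

{\bf b.} By general position every component contains a knot. Two homotopic
knots are related by isotopies and crossing changes. By~{\bf a}, the unframed
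knots on the two sides of a crossing change are represented by the two
resolutions of one Legendrian singular knot, and these lie in the same
component. By Proposition~\ref{stable}, the components of two Legendrian
representatives of one unframed knot differ by a power of $S_+$.

{\bf c.} By~{\bf a} the unframed singular knot underlying $K$ has a Legendrian
representative $\Lambda$. By~{\bf b} we can stabilize it so that
$\Lambda\in\cL$. Then $\Lambda$ is framed isotopic to some $K^{(i)}$, and both
$K$ and $K^{(i)}$ lie in $\cF$. In a trivialization of $TM$, the velocity and
the framing of a curve define a loop in $SO(3)$. Its class in
$\pi_1(SO(3))=\Z/2$ is constant on $\cF$ and changes with each twist. Hence $i$
is even.
\end{proof}

\subsection{Proof of Theorem~\ref{image}}\label{proofimage}
Clearly $\phi$ takes values in $U_n^\cL$. Framed isotopic knots have framed
isotopic stabilizations, so $\sigma$ preserves $U_n^\cL$. By~\eqref{inverse} so
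does $\sigma^{-1}$. Given $v\in U_n^\cL$ and a knot $K\in\cF$, choose $N$ and
$\Lambda$ as in Proposition~\ref{realize}\,{\bf c} and put
\begin{equation}\label{extension}
\psi(v)(K)=(\sigma^{-N}v)(\Lambda).
\end{equation}
Let $N',\Lambda'$ be another choice, say with $N'\geq N$. Then $\Lambda'$ is
framed isotopic to $s^{N'-N}\Lambda$, and therefore
\[
(\sigma^{-N'}v)(\Lambda')=(\sigma^{-N'}v)(s^{N'-N}\Lambda)
=(\sigma^{-N}v)(\Lambda).
\]
So $\psi(v)$ is a well-defined invariant of framed knots.

Formula~\eqref{extension} also holds for singular $K$, since it applies with the
same $N$ to each pair of corresponding resolutions of $K$ and $\Lambda$. As
$\sigma^{-N}v$ has order $\leq n$, so does $\psi(v)$.

Taking $N=0$ gives $\phi(\psi(v))=v$. For $w\in W_n^\cF$ put
$(\tau w)(K)=w(K^{(-2)})$. Then $\tau$ is an automorphism of $W_n^\cF$ and
$\sigma\phi=\phi\tau$. Hence
\[
\psi(\phi(w))(K)=(\sigma^{-N}\phi(w))(\Lambda)=(\tau^{-N}w)(K^{(-2N)})=w(K).
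\]
Thus $\psi$ is the inverse of $\phi:W_n^\cF\to U_n^\cL$. \qed

\subsection{Proof of Theorem~\ref{legendrian}}\label{prooflegendrian}
By Theorem~\ref{image} it suffices to show that $U_n^\cL=V_n^\cL$. Condition~II
and Proposition~\ref{realize}\,{\bf b} say that the orbit of $\cL$ under $S_+$
is infinite. So the components $S_+^k\cL$, $k\in\Z$, are pairwise distinct.

Let $K_0,K_1\in\cL$ be framed isotopic knots, and take $i,j,k,l$ from
Proposition~\ref{stable} with $i+j=k+l$. Comparing components gives
$S_+^{i-j}\cL=S_+^{k-l}\cL$, so $i-j=k-l$. Hence $i=k$ and $j=l$. Applying
$S_+^jS_-^i$ we find that $s^NK_0$ and $s^NK_1$ are Legendrian isotopic for
$N=i+j$. For every $v\in V_n^\cL$ we conclude that
\[
v(K_0)=(\sigma^{-N}v)(s^NK_0)=(\sigma^{-N}v)(s^NK_1)=v(K_1).
\]
So $v\in U_n^\cL$. \qed

\subsection{Proof of Proposition~\ref{euler}}\label{proofeuler}
The components $S_+^{2k}\cL$, $k\geq0$, lie in $\cF$. So if condition~II fails,
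then $S_+^k\cL=\cL$ for some $k>0$. Take a Legendrian homotopy from a knot
$K\in\cL$ to $S_+^kK$. Return to $K$ by an ordinary homotopy that moves only the
stabilized arc, inside its Darboux chart. Together these give a map $\mu$ of a
torus. The velocity vectors form a nonvanishing section of $\mu^*C$ outside a
disk that is mapped into the chart. Along the boundary of this disk the section
makes $\pm k$ turns. So $e(C)$ takes the value $\pm k\neq0$ on $\mu$, contrary
to the hypothesis. \qed

\subsection{Proof of Theorem~\ref{transverse}}\label{prooftransverse}
Choose the sign of $\alpha$ so that the curves of $\cT$ are positive. By
Proposition~\ref{realize}, the Legendrian curves in their free homotopy class
form components $\cL_m$, $m\in\Z$, indexed by the Maslov number, with
$S_-\cL_m=\cL_{m-1}$. Since $e(C)=0$, Theorem~\ref{legendrian} applies to each
of them. Let $T_m$ be the set of transverse isotopy classes of push-offs of
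knots from $\cL_m$. By~\ref{pushoffs} we have
\[
\dots\subset T_{m+1}\subset T_m\subset T_{m-1}\subset\dots,
\]
and every knot of $\cT$ belongs to some $T_m$. We need two observations.

{\em Push-off respects homotopies and resolutions.\/} For a compact family of
Legendrian curves, the construction of Proposition~\ref{tube} gives immersed
tubes with $a_u\equiv0$. For any function $\zeta$ on the circle and small
$\delta>0$ consider the curves
\[
y=\delta\bigl(\zeta'(x)-1\bigr),\qquad z=\delta\zeta(x).
\]
They are positive, since on them $dz-y\,dx=\delta\,dx$. For a knot $K$ this
curve is isotopic to $P(K)$, as one sees by contracting $\zeta$ to $0$. So each
$T_m$ lies in one component of the space of transverse curves, and by the
inclusions above this component is $\cT$.

Given a singular Legendrian knot, use the family that resolves it, with one
parameter for each double point. Choose $\zeta$ with $\zeta=0$ and $\zeta'=1$ at
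the preimages of the double points. These points do not move, so the double
points persist. They are transverse in the family, so for small $\delta$ no
others appear. We get a transverse singular knot whose resolutions are the
push-offs of the original ones, with the same signs. Hence
$v\circ P\in V_n^{\cL_m}$ for every $v\in V_n^\cT$.

{\em For a knot $K\in\cL_m$ the knot $P(K)$ is framed isotopic to
$K^{(-m)}$.\/} Indeed, the section $\p_y$ of $C$ frames all the curves
$y=-\delta$, $z=0$ with $\delta\geq0$. On $K$ this framing is homotopic to $R$.
Being independent of the velocity of $K$, the vector $\p_y$ also makes $m$ turns
relative to $e_1$. So on $P(K)$ the framing $e_1$ is obtained from $\p_y$ by
$-m$ twists.

Now let $v\in V_n^\cT$. Twisting $K\mapsto K^{(-m)}$ identifies the framed
component containing $\cL_m$ with $\cF$ and preserves the order of invariants.
Theorem~\ref{legendrian}, applied to $v\circ P$ on $\cL_m$, therefore says that
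exactly one $w_m\in W_n^\cF$ agrees with $v$ on $T_m$. Since
$T_m\subset T_{m-1}$, uniqueness gives $w_{m-1}=w_m$ for all $m$. This common
invariant is the unique element of $W_n^\cF$ that agrees with $v$ on all the
knots of $\cT$. \qed

\end{document}
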